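# A short proof of the weighted weak type (1,1) bound for the Christ–Journé commutator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ding and Lai proved that the Christ–Journé commutator in the plane is of weak type (1,1) for the weights $|x|^\alpha$, $-2<\alpha<0$. We give a short proof that works in every dimension $d\ge2$. It uses only the unweighted $L^2$ bound of Christ and Journé, the Calderón–Zygmund decomposition, Plancherel's theorem and the Hardy–Littlewood maximal theorem. No earlier endpoint or weighted estimate for the commutator is assumed.

## 1. Introduction

Let $d\ge 2$, and let $K$ be a kernel on $\mathbb R^d\setminus\{0\}$ with
$$
|K(x)|\le C_K|x|^{-d},\qquad |\nabla K(x)|\le C_K|x|^{-d-1},\qquad \int_{R<|x|<2R}K=0\quad(R>0).
$$
For $a\in L^\infty(\mathbb R^d)$, the Christ–Journé commutator is
$$
Tf(x)=\mathrm{p.v.}\int K(x-y)\,(m_{x,y}a)\,f(y)\,dy,\qquad m_{x,y}a=\int_0^1a\big(y+t(x-y)\big)\,dt. \tag{1}
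$$
Christ and Journé [CJ] (see also [SSS, §1.1]) proved that
$$
\|Tf\|_q\le C(d,q,C_K)\,\|a\|_\infty\|f\|_q,\qquad 1<q<\infty. \tag{2}
$$
Like the earlier proofs, including that of Ding and Lai, we take (2) as given. For Theorem 1 we need only $q=2$. The only other property of $T$ we use is that, for $f\in L^2$ and almost every $x\notin\operatorname{supp}f$, the value $Tf(x)$ is the absolutely convergent integral in (1).

**Theorem 1.** *Let $d\ge2$, $-d<\alpha\le0$ and $w(x)=|x|^\alpha$. For all $f\in L^1(w)$ and $\lambda>0$,*
$$
w\big(\{|Tf|>\lambda\}\big)\le \frac{C(d,C_K)}{d+\alpha}\,\frac{\|a\|_\infty}{\lambda}\,\|f\|_{L^1(w)}.
$$

As usual, we prove this on the dense subspace $L^2\cap L^1(w)$, which contains the Schwartz functions. The operator and the inequality then extend to $L^1(w)$ by continuity. The case $d=2$, $-2<\alpha<0$ is the main theorem of Ding and Lai [DL1, Theorem 1.1].

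### Previous results

The unweighted inequality is due to Grafakos and Honzík [GH] for $d=2$ and to Seeger [S2] for all $d\ge2$. Ding and Lai treated power weights in the plane [DL1], and later all $A_1$ weights for $d\ge2$ [DL2]. Recently, unweighted weak type bounds were proved for the maximal truncations by Bhojak, Kundu and Shrivastava [BKS], and for commutators of every order by Lai [L].

An argument of Soria and Weiss [SW], going back to Stein [St], deduces the power-weighted inequality from the unweighted one. The shortest existing route to Theorem 1 that I know combines it with one of three unweighted proofs.

* The planar proof [GH], which [DL1] follows, establishes Hölder estimates for the kernels of $T_i^*T_j$, where the $T_j$ are the dyadic pieces of $T$.
* Seeger [S2] uses a microlocal decomposition, two Littlewood–Paley decompositions and $L^1$ estimates for oscillatory integrals.
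* Lai [L] separates sparse from dense cubes and builds a covering of the dense ones. He then proves a local estimate by smoothing $a$ at a scale depending on the cube, decomposing microlocally, and estimating multiplier kernels in $L^1$.

### What is new

The statement of Theorem 1 is known. What is new is the proof, including that of the unweighted case, where the difficulty lies. It needs none of the devices in the list above.

In dimension one, $m_{x,y}a$ is regular because it is a difference quotient of a primitive of $a$. In higher dimensions we use an approximate primitive $A_\theta$ for each direction $\theta$, given by the single formula (4). It serves for all segments inside thin tubes of direction $\theta$, at every scale and position at once. The increments of $A_\theta$ around a triangle sum to zero, and this compares the means of $a$ on two nearby segments. The result is a packing estimate, Proposition 2, which replaces Hörmander's condition in the classical Calderón–Zygmund argument.

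Sections 2–4 contain the whole proof of Theorem 1. Section 5 is a complement that is not needed for it. There, Proposition 2 also gives the auxiliary $A_p$ theorem of [DL1], general $A_1$ weights, and higher order and nonlinear commutators.

Several ideas are borrowed. Estimating the bad function in $L^2$ goes back to Fefferman [F], and organizing it by a ratio of scales to Christ [C]. That a frequency is almost orthogonal to few directions is the basis of Seeger's method [S1]. It also underlies velocity averaging [GLPS, PS], where damped inverses of $\theta\cdot\nabla$ are a standard tool. Proposition 2 is a relative of Lai's local estimate [L, Lemma 5.1]. His proof also discards an initial piece of each segment and uses a maximal function over tubes of one fixed shape. Section 4 is the Soria–Weiss argument.

**Notation.** We normalize $a$ to be a Borel function with $|a|\le1$. In Sections 2–4, implicit constants depend only on $d$ and $C_K$. We write $\langle u\rangle_E=|E|^{-1}\int_Eu$, and $d\theta$ is normalized surface measure on $S^{d-1}$.

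## 2. The packing estimate

For a cube $Q$ with centre $c_Q$, let $B_s(Q)$ be the ball with centre $c_Q$ and radius $2^s\operatorname{diam}Q$. For integers $s\ge2$, put $R_s(Q)=B_s(Q)\setminus B_{s-1}(Q)$ and
$$
\beta_s(Q)=\sup_{y\in Q}\ \frac1{|B_s(Q)|}\int_{R_s(Q)}|m_{x,y}a-m_{x,c_Q}a|\,dx .
$$

**Proposition 2.** *Let $s\ge2$, let $B$ be a ball, and let $\mathcal Q$ be a family of disjoint cubes with $B_s(Q)\subset B$ for every $Q\in\mathcal Q$. Then*
$$
\sum_{Q\in\mathcal Q}|Q|\,\beta_s(Q)\lesssim 2^{-\gamma s}|B|,\qquad \gamma=\frac1{2d+2}.
$$

*Proof.* Put $\delta=2^{-s}$ and $\eta=\delta^\gamma$, so that $\delta\le\eta<1$. It suffices to take $\mathcal Q$ finite, fix arbitrary points $y_Q\in Q$, and prove
$$
\sum_Q|Q|\,\langle D_Q\rangle_{B_s(Q)}\lesssim\eta|B|,\qquad D_Q(x)=\mathbf 1_{R_s(Q)}(x)\,|m_{x,y_Q}a-m_{x,c_Q}a|. \tag{3}
$$
All the segments involved lie in $B$, so we may replace $a$ by $a\mathbf 1_B$. If $a_n\to a$ boundedly and almost everywhere, then for each fixed $y$ we have $m_{\cdot,y}a_n\to m_{\cdot,y}a$ in $L^1_{\rm loc}$, by dominated convergence in $(t,x)$. After mollifying, we may therefore assume
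$$
a\in C_c^\infty,\qquad |a|\le1,\qquad \|a\|_2^2\le|B|.
$$

**Step 1: approximate primitives.** For $\theta\in S^{d-1}$ define $A_\theta$ and $u_\theta$ by
$$
\widehat{A_\theta}(\xi)=\frac{\widehat a(\xi)}{i\theta\cdot\xi+\delta|\xi|},\qquad u_\theta=|a-\theta\cdot\nabla A_\theta|+\delta|\nabla A_\theta|, \tag{4}
$$
where $\widehat a(\xi)=\int a(x)e^{-ix\cdot\xi}dx$. The function $A_\theta$ is smooth, since $\widehat a$ decays rapidly and $|\xi|^{-1}$ is locally integrable for $d\ge2$.

The Fourier transforms of $a-\theta\cdot\nabla A_\theta$ and $\delta\nabla A_\theta$ both have squared modulus
$$
\frac{\delta^2}{\cos^2\phi+\delta^2}\,|\widehat a(\xi)|^2,
$$
where $\phi$ is the angle between $\theta$ and $\xi$. The integral of the first factor in $\theta$ is at most a constant times $\int_0^\pi\delta^2(\cos^2\phi+\delta^2)^{-1}d\phi\le\pi\delta$. By Plancherel's theorem,
$$
\int_{S^{d-1}}\|u_\theta\|_2^2\,d\theta\lesssim\delta|B|. \tag{5}
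$$

**Step 2: a triangle in a tube.** Fix $Q$ and $\theta$. Write $c=c_Q$, $y=y_Q$ and $r=2^s\operatorname{diam}Q$. The tube
$$
\tau=\tau_{Q,\theta}=\{c+t\theta+v:\ |t|\le r,\ v\perp\theta,\ |v|\le\delta r\}
$$
is convex, and it contains $Q$ because $\delta r=\operatorname{diam}Q$. We claim that
$$
\langle D_Q\rangle_\tau\lesssim\eta+\eta^{-d}\langle u_\theta\rangle_\tau. \tag{6}
$$

Let $J(p,q)=\theta\cdot(p-q)\,m_{p,q}a$. This is the line integral of the vector field $a\theta$ from $q$ to $p$. It is additive along a line, and $|J(p,q)|\le|p-q|$.

If $p,q\in\tau$, the components of $p-q$ parallel and orthogonal to $\theta$ have lengths at most $2r$ and $2\delta r$. Hence, pointwise,
$$
\big|(p-q)\cdot(a\theta-\nabla A_\theta)\big|\le 2r\,u_\theta .
$$
Taking the mean over the segment from $q$ to $p$ gives
$$
\big|J(p,q)-\big(A_\theta(p)-A_\theta(q)\big)\big|\le2r\,m_{p,q}u_\theta. \tag{7}
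$$

Given $x\in\tau$, move $y$ and $c$ slightly towards $x$:
$$
y'=y+\eta(x-y),\qquad c'=c+\eta(x-c).
$$
Apply (7) to the three sides of the triangle $x,y',c'$. The values of $A_\theta$ cancel, so
$$
|J(x,y')+J(y',c')-J(x,c')|\le2r\,U(x),
$$
where
$$
U(x)=m_{x,y'}u_\theta+m_{y',c'}u_\theta+m_{x,c'}u_\theta.
$$
The four points $y,c,y',c'$ lie within $O(\eta r)$ of each other. Therefore
$$
\begin{aligned}
\theta\cdot(x-c)\,(m_{x,y}a-m_{x,c}a)&=J(x,y)-J(x,c)+O(\eta r)\\
&=J(x,y')+J(y',c')-J(x,c')+O(\eta r).
\end{aligned}
$$
For $x\in\tau\cap R_s(Q)$ we have $|\theta\cdot(x-c)|\ge r/2-\delta r\ge r/4$. Thus $D_Q\lesssim\eta+U$ on $\tau$.

Each of the three terms of $U(x)$ is an average of values $u_\theta(z+t(x-z))$, over parameters $z\in[c,y]$ and $t\in[\eta,1]$ that do not depend on $x$. The map $x\mapsto z+t(x-z)$ sends $\tau$ into itself and has Jacobian $t^d\ge\eta^d$. So $\langle U\rangle_\tau\le3\eta^{-d}\langle u_\theta\rangle_\tau$, which proves (6).

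**Step 3: summation.** A point $x\in R_s(Q)$ lies in $\tau_{Q,\theta}$ whenever $\theta$ is within $\delta$ of $(x-c_Q)/|x-c_Q|$. These $\theta$ form a set of measure $\gtrsim\delta^{d-1}$, while $|\tau_{Q,\theta}|\approx\delta^{d-1}|B_s(Q)|$. By Fubini's theorem,
$$
\langle D_Q\rangle_{B_s(Q)}\lesssim\int_{S^{d-1}}\langle D_Q\rangle_{\tau_{Q,\theta}}\,d\theta. \tag{8}
$$

For fixed $\theta$, the tubes $\tau_{Q,\theta}$ are translates and dilates of one cylinder. Let $M_\theta$ be the uncentred maximal operator over all translates and dilates of that cylinder. After a linear change of variables it is comparable to the Hardy–Littlewood operator, so its $L^2$ norm is bounded independently of $\theta$ and $\delta$. The cubes are disjoint and $Q\subset\tau_{Q,\theta}\cap B$, so
$$
\sum_Q|Q|\,\langle u_\theta\rangle_{\tau_{Q,\theta}}\le\int_BM_\theta u_\theta\lesssim|B|^{1/2}\|u_\theta\|_2 .
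$$
Combining this with (8), (6) and (5), we get
$$
\sum_Q|Q|\,\langle D_Q\rangle_{B_s(Q)}\lesssim\eta|B|+\eta^{-d}|B|^{1/2}\int_{S^{d-1}}\|u_\theta\|_2\,d\theta\lesssim\big(\eta+\eta^{-d}\delta^{1/2}\big)|B|.
$$
Since $\delta^{1/2}=\eta^{d+1}$, this is (3). ∎

## 3. The unweighted inequality

We show that
$$
|\{|Tf|>\lambda\}|\lesssim\lambda^{-1}\|f\|_1,\qquad f\in L^1\cap L^2. \tag{9}
$$
By homogeneity take $\lambda=1$. The Calderón–Zygmund decomposition gives disjoint dyadic cubes $Q$ and a splitting $f=g+\sum_Qb_Q$, convergent in $L^2$. Each $b_Q$ is supported in $Q$, and
$$
\|g\|_2^2\lesssim\|f\|_1,\qquad \int b_Q=0,\qquad\|b_Q\|_1\lesssim|Q|,\qquad\sum_Q|Q|\le\|f\|_1 .
$$
The set $E=\bigcup_QB_1(Q)$ has measure $\lesssim\|f\|_1$. For almost every $x\notin E$,
$$
Tb_Q(x)=\int\big[K(x-y)\,m_{x,y}a-K(x-c_Q)\,m_{x,c_Q}a\big]\,b_Q(y)\,dy .
$$
Add and subtract $K(x-c_Q)m_{x,y}a$, and note that $|K(x-c_Q)|\lesssim|B_s(Q)|^{-1}$ on $R_s(Q)$. Almost everywhere outside $E$ we obtain
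$$
|Tf|\lesssim|Tg|+G+\sum_{s\ge2}H_s,\qquad H_s=\sum_Qh_{Q,s}, \tag{10}
$$
where
$$
\begin{aligned}
G(x)&=\sum_Q\mathbf 1_{B_1(Q)^c}(x)\int|K(x-y)-K(x-c_Q)|\,|b_Q(y)|\,dy,\\
h_{Q,s}(x)&=\frac{\mathbf 1_{R_s(Q)}(x)}{|B_s(Q)|}\int|m_{x,y}a-m_{x,c_Q}a|\,|b_Q(y)|\,dy .
\end{aligned}
$$
The first two terms of (10) are classical. By (2), $\|Tg\|_2^2\lesssim\|f\|_1$. By the gradient bound on $K$, $\|G\|_1\lesssim\sum_Q\|b_Q\|_1\lesssim\|f\|_1$.

The function $h_{Q,s}$ is nonnegative, vanishes outside $B_s(Q)$, and satisfies
$$
\|h_{Q,s}\|_\infty\lesssim\frac{|Q|}{|B_s(Q)|},\qquad\|h_{Q,s}\|_1\lesssim|Q|\,\beta_s(Q). \tag{11}
$$
If $Q$ is no larger than $P$ and $B_s(Q)$ meets $B_s(P)$, then $B_s(Q)\subset3B_s(P)$. Expanding the square and applying Proposition 2 to the balls $3B_s(P)$ gives
$$
\|H_s\|_2^2\le2\sum_P\|h_{P,s}\|_\infty\sum_{Q:\,B_s(Q)\subset3B_s(P)}\|h_{Q,s}\|_1\lesssim2^{-\gamma s}\sum_P|P|. \tag{12}
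$$
Hence $\|\sum_sH_s\|_2^2\lesssim\|f\|_1$. By (10) and Chebyshev's inequality,
$$
|\{|Tf|>1\}|\lesssim|E|+\|Tg\|_2^2+\|G\|_1+\Big\|\sum_{s\ge2}H_s\Big\|_2^2\lesssim\|f\|_1 .
$$
This proves (9).

## 4. Proof of Theorem 1

Let $f\in L^2\cap L^1(w)$. For $k\in\mathbb Z$ put
$$
\Omega_k=\{2^k\le|x|<2^{k+1}\},\qquad \Omega_k^*=\Omega_{k-1}\cup\Omega_k\cup\Omega_{k+1},\qquad f_k=f\mathbf 1_{\Omega_k^*}.
$$
On $\Omega_k^*$ we have $w\approx2^{k\alpha}$. So $f_k\in L^1\cap L^2$, and (9) gives
$$
\sum_kw\big(\{x\in\Omega_k:|Tf_k(x)|>\lambda/2\}\big)\lesssim\frac1\lambda\sum_k2^{k\alpha}\|f_k\|_1\lesssim\frac{\|f\|_{L^1(w)}}{\lambda}. \tag{13}
$$

If $x\in\Omega_k$ and $y\notin\Omega_k^*$, then $|x-y|\ge\frac12\max(|x|,|y|)$. Since $-d<\alpha\le0$, it follows that $|x-y|^{-d}\le2^d|x|^{-d-\alpha}|y|^\alpha$. Thus
$$
|T(f-f_k)(x)|\lesssim|x|^{-d-\alpha}\|f\|_{L^1(w)}\qquad\text{for a.e. }x\in\Omega_k.
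$$
In polar coordinates, $w(\{|x|^{-d-\alpha}>t\})=c_d/((d+\alpha)t)$ for every $t>0$. Therefore
$$
\sum_kw\big(\{x\in\Omega_k:|T(f-f_k)(x)|>\lambda/2\}\big)\lesssim\frac{\|f\|_{L^1(w)}}{(d+\alpha)\lambda}. \tag{14}
$$
Adding (13) and (14) proves Theorem 1. ∎

## 5. Complement: general weights and nonlinear commutators

**Theorem 3.** *Let $a_1,\dots,a_n\in L^\infty(\mathbb R^d)$, let $F$ be locally Lipschitz, and put $\sigma(x,y)=F(m_{x,y}a_1,\dots,m_{x,y}a_n)$. Let $T$ be a linear operator that is bounded on $L^q$ for all $1<q<\infty$ and has kernel $K(x-y)\sigma(x,y)$ off the support of its argument. Then:*

1. *$T$ is bounded on $L^p(w)$ for $1<p<\infty$ and $w\in A_p$;*
2. *$T$ is bounded from $L^1(w)$ to $L^{1,\infty}(w)$ for $w\in A_1$.*

By [CJ], the $L^q$ hypothesis holds for the commutators of every order, where $F$ is a product. It also holds for a smooth function $F$ of one real-valued $a$ (see [S2, §6.3]).

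For the operator (1), part 1 is [DL1, Theorem 1.2], which builds on Hofmann [H], and part 2 is the result of [DL2]. For products and $w=1$, part 2 is due to Lai [L], who assumes only Hölder regularity of $K$. For kernels as in Section 1, part 2 also gives the weak type bound for nonlinear $F$ asked for in [S2, §6.3].

We use the following standard facts about $w\in A_p$, $1\le p<\infty$; see [D, Chapters 6 and 7].

* The weight is doubling, and $\langle w^\rho\rangle_B^{1/\rho}\lesssim\langle w\rangle_B$ for some $\rho>1$ and all balls $B$. Consequently $w(E)\lesssim(|E|/|B|)^{1/\rho'}w(B)$ for $E\subset B$.
* If $p>1$, then $M_qf=(M|f|^q)^{1/q}$ is bounded on $L^p(w)$ for some $q\in(1,p)$. Here $M$ is the uncentred maximal operator over balls.
* If $p>1$ and $g\in L^p(w)$, then $\|g\|_{L^p(w)}\lesssim\|M^\#g\|_{L^p(w)}$ (Fefferman–Stein). Here $M^\#g(x)=\sup_{Q\ni x}\inf_{z\in\mathbb C}\langle|g-z|\rangle_Q$, the supremum being over dyadic cubes.

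*Proof of Theorem 3.* Constants may now depend on $T$, $F$, the $a_i$, $p$ and $w$. By density we may take $f$ bounded with compact support.

Define $\beta_s(Q)$ with $\sigma(x,y)$ in place of $m_{x,y}a$. The function $\sigma$ is bounded and symmetric, and
$$
|\sigma(x,y)-\sigma(x,c)|\lesssim\sum_i|m_{x,y}a_i-m_{x,c}a_i|.
$$
So Proposition 2 remains true.

Call a dyadic cube *$s$-bad* if $\beta_s(Q)>2^{-\gamma s/2}$. For a ball $B$, let $E_s(B)$ be the union of the $s$-bad cubes with $B_s(Q)\subset B$. Proposition 2, applied to the maximal such cubes, gives $|E_s(B)|\lesssim2^{-\gamma s/2}|B|$. Hence
$$
w(E_s(B))\lesssim2^{-\kappa s}w(B),\qquad\kappa=\frac{\gamma}{2\rho'}. \tag{15}
$$

**Part 1.** For a dyadic cube $Q$, split $f$ into its parts inside and outside $B_1(Q)$. Use the $L^q$ bound on the first part. For the second, subtract the constant
$$
z_Q=\int_{B_1(Q)^c}K(c_Q-y)\sigma(c_Q,y)f(y)\,dy,
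$$
and use the gradient bound on $K$, the symmetry of $\sigma$, and Hölder's inequality on each $R_s(Q)$. This gives
$$
\langle|Tf-z_Q|\rangle_Q\lesssim\inf_QM_qf+\sum_{s\ge2}\beta_s(Q)^{1/q'}\langle|f|^q\rangle_{B_s(Q)}^{1/q}.
$$
The terms for which $Q$ is not $s$-bad sum to $O(\inf_QM_qf)$. Thus
$$
M^\#(Tf)\lesssim M_qf+\sum_{s\ge2}N_sf,\qquad N_sf=\sup_{Q\ s\text{-bad}}\langle|f|^q\rangle_{B_s(Q)}^{1/q}\mathbf 1_Q .
$$

The set $\{N_sf>\lambda\}$ is the union of the $s$-bad cubes with $\langle|f|^q\rangle_{B_s(Q)}>\lambda^q$. The corresponding balls $B_s(Q)$ have bounded radii and lie in $\{M_qf>\lambda\}$. By Vitali's lemma there are disjoint balls $B^j$ among them such that each of the balls lies in some $5B^j$. By (15) and doubling,
$$
w(\{N_sf>\lambda\})\le\sum_jw\big(E_s(5B^j)\big)\lesssim2^{-\kappa s}\,w(\{M_qf>\lambda\}).
$$
Integrating in $\lambda$ and summing in $s$ gives $\|M^\#(Tf)\|_{L^p(w)}\lesssim\|M_qf\|_{L^p(w)}\lesssim\|f\|_{L^p(w)}$.

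Finally, $Tf\in L^p(w)$, because $Tf\in L^{p\rho'}$, $w\in L^\rho_{\rm loc}$, and $|Tf|\lesssim Mf$ outside a large ball. The Fefferman–Stein inequality completes part 1.

**Part 2.** Take $\lambda=1$ and use (10) with $\sigma$ in place of $m_{x,y}a$. Since $Mw\lesssim w$, the classical estimates give
$$
\sum_Qw(Q)+w(E)+\|g\|_{L^2(w)}^2+\|G\|_{L^1(w)}\lesssim\|f\|_{L^1(w)},
$$
and part 1 controls $Tg$ in $L^2(w)$. By (11), Hölder's inequality and the reverse Hölder inequality,
$$
\|h_{Q,s}\|_{L^1(w)}\lesssim|Q|\,\beta_s(Q)^{1/\rho'}\langle w^\rho\rangle_{B_s(Q)}^{1/\rho}\lesssim\beta_s(Q)^{1/\rho'}w(Q).
$$
Separating the $s$-bad cubes from the others and using (15), we get, for every ball $B$,
$$
\sum_{Q:\,B_s(Q)\subset B}\|h_{Q,s}\|_{L^1(w)}\lesssim2^{-\kappa s}w(B).
$$
Expanding the square as in (12) now yields
$$
\|H_s\|_{L^2(w)}^2\lesssim2^{-\kappa s}\sum_P|P|\,\langle w\rangle_{3B_s(P)}\lesssim2^{-\kappa s}\sum_Pw(P)\lesssim2^{-\kappa s}\|f\|_{L^1(w)}.
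$$
Summation in $s$ and Chebyshev's inequality finish the proof. ∎
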